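# The approximate aggregate consumer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggregate demand need not maximize any utility function. We determine exactly how badly it can fail to do so, measuring the failure by Afriat's efficiency index. Suppose that prices vary within a factor $L$, and put $q=1-1/L$. With unrestricted preferences, an exchange economy can lose the fraction $q$ of its income, which is as much as an arbitrary demand function can lose. If goods are normal, the worst-case loss is $q^2$, whatever the tastes, the endowments, and the numbers of goods and consumers. We also find the exact loss under fixed budgets. For unrestricted prices and incomes, we prove a minimax theorem: the worst-case index equals the efficiency of the income distribution under the most favorable weighted Nash welfare function. It yields closed formulas in terms of relative entropy. Applications include new restrictions on excess demand and the exact margin that makes cost-benefit analysis consistent.

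## 1 Introduction

How much individual rationality survives aggregation? The classical answers are all or nothing. By the theorem of Sonnenschein (1973), Mantel (1974), and Debreu (1974), excess demand can be almost anything. By the theorems of Gorman (1953) and Eisenberg (1961), a population behaves exactly like one consumer under special assumptions on Engel curves and incomes.

Sandomirskiy and Ushchev (2024) develop the second answer into a geometric theory: with homothetic preferences and fixed income shares, aggregation amounts to averaging logarithmic expenditure functions. Actual populations satisfy neither assumption. Exact aggregation then generally fails, and the question becomes how large the failure can be.

We answer this question with optimal constants. Our yardstick is the efficiency index of Afriat (1973). An index of $0.98$ says that the market can be treated as one rational consumer who wastes at most $2\%$ of her income.

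**(i) Normal goods square the loss.** Let every price lie between $1$ and $L$, and put $q=1-1/L$. Without assumptions on preferences, the worst-case loss is $q$, and individual rationality does not reduce it at all. If demand for each good is non-decreasing in income, the worst-case loss is $q^2$ in exchange economies (Theorem 1). Under fixed budgets it is $q^2/2$ for $L\le 2$, and we find it for every $L$ (Theorem 2).

| Price range $L$ | Any preferences | Normal goods, any endowments | Normal goods, fixed budgets |
|---|---|---|---|
| 1.1 | 9.1% | 0.83% | 0.41% |
| 1.25 | 20% | 4% | 2% |
| 1.5 | 33.3% | 11.1% | 5.6% |
| 2 | 50% | 25% | 12.5% |

No smoothness, convexity, substitutability, or similarity of tastes is assumed.

**(ii) A minimax theorem for arbitrary preferences and incomes.** Samuelson (1956) showed that a market has a representative consumer if income is distributed optimally for some welfare function. We prove a quantitative converse. Given any bounds on how utilities respond to income, the worst-case Afriat index *equals* the guaranteed efficiency of the income distribution under the best weighted Nash welfare function (Theorem 3). Three goods suffice for the worst case.

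**(iii) Closed formulas.** If the elasticities of utility with respect to income are bounded, the worst-case index is $\exp(-R)$, where $R$ is a relative-entropy radius (Theorem 4). For homothetic consumers and two income distributions, $R$ is the Chernoff information between the distributions. The setting of Sandomirskiy and Ushchev is a case with $R=0$. The loss is quadratic in the departure from that setting.

The idea behind the positive results is to find utility scales on which the marginal cost of utility cannot vary much, and to add utilities on these scales. Normality supplies such a scale automatically. The matching examples spread an individual's gains and losses over a cycle so that they are out of phase across consumers.

We give two applications.

**Excess demand.** With normal goods, excess demand obeys the law of demand up to a universal quadratic error. Some continuous functions are therefore excluded, however large the endowments are.

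**Cost-benefit analysis.** The sum of compensating variations can approve a cycle of projects. Our constants are exactly the safety margins that rule this out.

### 1.1 Related literature

Mantel (1976) showed that homothetic consumers, whose demands are normal, generate every sufficiently smooth excess demand function on a compact set. This might suggest that normality is of no help in aggregation. His construction scales up the endowments, however, and Theorem 1 explains why it must. For fixed incomes, Chiappori and Ekeland (1999) prove a local "anything goes" theorem. Shafer and Sonnenschein (1982) observe that non-negativity of consumption imposes some global restrictions.

Conditions for exact aggregation are studied by Muellbauer (1976), Jerison (1984), and Jackson and Yariv (2019), among others. The weak axiom can be obtained from assumptions on curvature or on the income distribution (Mitjushin and Polterovich, 1978; Hildenbrand, 1983; Quah, 2004). Maes and Malhotra (2024) derive restrictions from higher moments of demand. Our results concern mean demand alone and cover revealed-preference cycles of every length.

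The closest work is on approximation. Jerison and Jerison (1992) relate local inconsistency of demand to asymmetry of the Slutsky matrix, and Jerison (2006) examines welfare errors made by representative consumers. Allen and Rehbeck (2019) show that deviations from quasilinear maximization cannot grow under averaging. Section 3 uses the same additivity, and its new ingredient is the exact individual bound implied by normality. Garg, Tao, and Végh (2025) show that, with concave utilities, equilibria of Fisher markets achieve at least the fraction $e^{-1/e}$ of maximal Nash welfare. Their bound is in utility terms and concerns a single equilibrium. We know of no earlier determination of the worst-case Afriat index in the settings considered here.

The positive half of Theorem 3 is the argument of Samuelson (1956) and Chipman and Moore (1979), combined with the measure of inefficiency of Atkinson (1970). See Chambers and Echenique (2021) for a finite-data version of that argument. Our contribution there is the converse and its evaluation.

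## 2 Preliminaries

**Notation.** We write $\langle p,x\rangle$ for the scalar product, $\mathbf 1$ for the vector of ones, $\mathbf e_i$ for the $i$th basis vector, and $\Delta_{m-1}$ for the probability vectors in $\mathbb R^m$. Relative entropy is $\mathrm{KL}(\gamma\|\beta)=\sum_k\gamma_k\ln(\gamma_k/\beta_k)$. We use the conventions $0\ln 0=0$ and $0^0=1$.

**Preferences and demand.** There are $n$ goods and $m$ consumers. A utility function $u\colon\mathbb R^n_+\to\mathbb R_+$ is continuous, non-decreasing, and locally non-satiated. Prices are strictly positive. The indirect utility $v(p,b)$ is continuous and strictly increasing in the budget $b$. Its inverse in $b$ is the expenditure function $E(p,\cdot)$.

A consumer has *normal demand* if, for each $p$, one can select optimal bundles $x(p,b)$ that are coordinatewise non-decreasing in $b$. Homothetic consumers have normal demand.

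**Economies.** A *situation* $\theta=(p,b_1,\dots,b_m)$ lists prices and positive budgets. Total income is $B=\sum_k b_k$, and income shares are $\beta_k=b_k/B$. An *economy* consists of utilities $u_1,\dots,u_m$, a finite or infinite set of situations, and an optimal bundle for each consumer in each situation. The sum of these bundles is the market demand $X=X(\theta)$. Primes and superscripts on $\theta$ carry over to $p$, $B$, and $X$. We abbreviate $v_k(p,b_k)$ to $v_k(\theta)$.

**The Afriat index.** A *cycle* is a sequence of situations $\theta^1,\dots,\theta^T$, with superscripts read modulo $T$. The Afriat index of the market is

$$
I=\inf_{\text{cycles}}\ \max_{t}\ \frac{\langle p^t,X^{t+1}\rangle}{B^t}\ \in[0,1].
$$

It equals one for a rational consumer. We call $1-I$ the *loss*. The *worst-case index* of a class of economies is the infimum of $I$ over the class.

**Definition 1.** A utility function $U$ over aggregate bundles *$\rho$-represents* the market if, in every situation, $U(Y)<U(X)$ for all bundles $Y$ with $\langle p,Y\rangle<\rho B$.

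If such a $U$ exists, then $I\ge\rho$, since $U(X^t)$ cannot fall at every step of a cycle.

**Compensation costs.** The cost at prices $p$ of giving everyone her utility from $\theta'$ is

$$
C(\theta,\theta')=\sum_k E_k\big(p,v_k(\theta')\big)\ \le\ \langle p,X'\rangle. \tag{1}
$$

Our lower bounds hold for $C$, which will give them a welfare interpretation.

**Priority consumers.** A *priority consumer* buys one good up to a quota, then another good up to a quota, and so on, buying the last good without limit. Her bundle moves along a continuous non-decreasing path $\xi(w)$, where $w$ is the total quantity bought.

Such consumers are limits of consumers with normal demand in our sense. For $\tau\in(0,1)$, put $\xi^\tau(w)=(1-\tau)\xi(w)+\tau w\mathbf 1/n$ and $u(x)=\min_i(\xi_i^\tau)^{-1}(x_i)$. This utility is continuous, quasi-concave, and locally non-satiated. Its demand is the unique point of $\xi^\tau$ that exhausts the budget. This demand is normal and converges to that of the priority consumer as $\tau\to0$. We may therefore use priority consumers to bound worst-case indices from above.

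## 3 Aggregation of normal demands

In this section all prices lie in $[1,L]^n$, where $L>1$, and $q=1-1/L$. Units of goods can be chosen freely, so this means that each price varies by a factor of at most $L$.

We label a consumer's indifference surfaces by their cost $w\ge0$ at the prices $\mathbf 1$. Let $c(p,w)=E\big(p,v(\mathbf 1,w)\big)$ be the cost of surface $w$ at prices $p$. Normality is used only through the following consequence of Shephard's lemma, proved in Appendix A.1.

**Lemma 1.** *If demand is normal and $p\in[1,L]^n$, then for $w'\ge w\ge 0$,*

$$
w'-w\ \le\ c(p,w')-c(p,w)\ \le\ L\,(w'-w).
$$

*Since $c(p,0)=0$, also $w\le c(p,w)\le Lw$.*

### 3.1 Exchange economies

In an exchange economy, consumer $k$ owns $\omega_k\in\mathbb R^n_+\setminus\{0\}$ and has the budget $b_k=\langle p,\omega_k\rangle$. Let $\omega=\sum_k\omega_k$.

**Example 1.** There are two goods and two priority consumers. Consumer 1 buys $1/L$ units of good 1 and spends the rest on good 2. She owns one unit of good 2. Consumer 2 is her mirror image.

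At $p=(L,1)$, they buy $(1/L,\,0)$ and $(1-1/L^2,\,1/L)$. At $p'=(1,L)$, their roles are reversed. Total income is $1+L$ in both situations, and

$$
\langle p',X\rangle=\langle p,X'\rangle=2+\frac1L-\frac1{L^2}=(1-q^2)(1+L).
$$

The market violates the weak axiom, and its loss is at least $q^2$.

No economy with normal demands does worse than this example.

**Theorem 1.** *Consider exchange economies with any numbers of goods and consumers, and with prices in $[1,L]^n$.*

1. *If all demands are normal, then every cycle satisfies*
$$
\sum_t\langle p^t,X^{t+1}\rangle\ \ge\ \sum_t C(\theta^t,\theta^{t+1})\ \ge\ (1-q^2)\sum_t B^t, \tag{2}
$$
*and the market is $(1-q^2)$-represented by a concave utility function.*
2. *The worst-case index under normality is exactly $1-q^2$. Two goods and two consumers suffice.*
3. *Without normality, the worst-case index is $1-q$, even if all endowments are equal. No non-negative demand function that exhausts the budget has a lower index.*

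*Proof.* Fix a consumer and two situations. Let $b,b'$ be her budgets and $w,w'$ the surfaces she reaches, so that $c(p,w)=b$ and $c(p',w')=b'$. We claim that

$$
c(p,w')\ \ge\ b+w'-w-q\Big(b-\frac{b'}L\Big). \tag{3}
$$

Suppose $w'\ge w$. Lemma 1 gives $c(p,w')\ge b+w'-w$. This implies (3), because $b\ge\langle\mathbf 1,\omega_k\rangle\ge b'/L$.

Suppose $w'<w$. Lemma 1 gives two bounds:

$$
c(p,w')\ge b-L(w-w')\qquad\text{and}\qquad c(p,w')\ge w'\ge b'/L.
$$

Averaging them with weights $1/L$ and $q$ yields $c(p,w')\ge b/L+w'-w+qb'/L$, which is (3).

Let $w_k(\theta)$ be the surface reached by consumer $k$, and put $H(\theta)=\sum_k w_k(\theta)+qB/L$. Summing (3) over consumers and using $q+1/L=1$, we obtain

$$
\langle p,X'\rangle\ \ge\ C(\theta,\theta')\ \ge\ \rho B+H(\theta')-H(\theta), \tag{4}
$$

where $\rho=1-q^2$. Summing (4) around a cycle gives (2). Now define

$$
U(Y)=\inf_\theta\big\{H(\theta)+\langle p,Y\rangle-\rho B\big\}. \tag{5}
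$$

This function is finite, concave, and increasing. By (4), $U(X')\ge H(\theta')$. If $\langle p',Y\rangle<\rho B'$, then (5) gives $U(Y)<H(\theta')$. Hence $U$ $\rho$-represents the market, proving part 1.

Part 2 follows from part 1 and Example 1. Part 3 is proved in Appendix A.2. ∎

Thus a sum of money-metric utilities takes over the role that the average of logarithmic expenditure functions plays in the homothetic theory.

Inequality (2) is stronger than a bound on the Afriat index. It bounds the profit from a money pump (Echenique, Lee, and Shum, 2011) run against the market along any cycle. Moreover, endowments entered the proof only through $b\ge b'/L$. Part 1 therefore holds for every income rule under which each budget varies by a factor of at most $L$.

### 3.2 Fixed budgets

Now let budgets be fixed while prices vary, as in a Fisher market. Define

$$
\varphi(q)=\max_{T\ge2}\ \frac{q^2+q^3+\dots+q^T}{T}.
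$$

For $L\le2$, the maximum is attained at $T=2$, and $\varphi(q)=q^2/2$.

**Theorem 2.** *Consider economies with fixed budgets, any numbers of goods and consumers, and prices in $[1,L]^n$. Under normality, the worst-case index is exactly $1-\varphi(q)$. Inequality (2) and the existence of a concave representation hold with $1-\varphi(q)$ in place of $1-q^2$. Without normality, the worst-case index is $1-q$.*

The proof is in Appendix A.3. The worst economy has $T$ goods and $T$ priority consumers whose priorities form a Condorcet cycle. For $L>2$, long cycles are strictly worse than violations of the weak axiom.

A common convention treats an index of $0.95$ as consistent with rationality (Varian, 1990). By Theorem 2, normality and fixed budgets guarantee this value whenever $L\le1.46$. Aggregate data that meet the convention in this range are therefore no evidence that consumers have similar or homothetic tastes.

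### 3.3 Application: restrictions on excess demand

Let $Z(p)=X(p)-\omega$ be the excess demand of an exchange economy.

**Corollary 1.** *If all demands are normal, then for all positive price vectors $p$ and $p'$,*

$$
\langle p-p',\,Z(p)-Z(p')\rangle\ \le\ \Big(\max_i\Big|\ln\frac{p_i}{p_i'}\Big|\Big)^2\,\langle p+p',\omega\rangle .
$$

*Proof.* Choose units so that $\min\{p_i,p_i'\}=1$ for all $i$, and let $\ln L=\max_i|\ln(p_i/p_i')|$. By Walras' law, the left-hand side equals $-\langle p,Z(p')\rangle-\langle p',Z(p)\rangle$. Apply (2) with $T=2$ and use $q\le\ln L$. ∎

For example, take two goods and $Z_1(p_1,1)=(p_1-1)^{1/3}$ near $p_1=1$. By Debreu's theorem, some economy has this excess demand. By Corollary 1, no economy with normal demands has it, whatever its endowments. For smooth functions, which Mantel's theorem does realize, the corollary gives a lower bound on the total endowment needed.

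## 4 Arbitrary preferences and incomes

We now drop the price band and normality, and let incomes change in any way. What matters is how utilities respond to income.

A *profile* is a list $f=(f_1,\dots,f_m)$ of continuous, strictly increasing, unbounded functions $f_k\colon\mathbb R_+\to\mathbb R_+$ such that $f_k(\beta_k)=1$ for some positive shares $\beta\in\Delta_{m-1}$. A situation *fits* $f$ if its income shares are $\beta$ and

$$
v_k(p,\,yB)\ \le\ f_k(y)\,v_k(\theta)\qquad\text{for all }k\text{ and }y\ge0.
$$

So $f_k(y)$ bounds the factor by which the utility of consumer $k$ changes if she receives the share $y$ of total income. Every situation fits some profile.

Let $\mathcal F$ be any non-empty set of profiles. An economy is *of class* $\mathcal F$ if each of its situations fits a profile in $\mathcal F$. For weights $\alpha\in\Delta_{m-1}$, define

$$
\rho_\alpha=\inf\Big\{\sum_k y_k\ :\ f\in\mathcal F,\ \ y\in\mathbb R^m_+,\ \ \prod_k f_k(y_k)^{\alpha_k}\ge1\Big\}.
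$$

A planner who redistributes income needs at least the fraction $\rho_\alpha$ of it to maintain the Nash welfare $\prod_k u_k^{\alpha_k}$. Let

$$
U_\alpha(Y)=\max\Big\{\prod_k u_k(x_k)^{\alpha_k}\ :\ x_k\in\mathbb R^n_+,\ \ \sum_k x_k=Y\Big\}
$$

be the corresponding Eisenberg–Gale utility.

**Theorem 3.** *The worst-case index of class $\mathcal F$ equals $\max_\alpha\rho_\alpha$. More precisely, the maximum is attained, and:*

1. *for every $\alpha$, the utility $U_\alpha$ $\rho_\alpha$-represents every economy of class $\mathcal F$;*
2. *for every $r>\max_\alpha\rho_\alpha$, some economy of class $\mathcal F$ has index below $r$. It can be chosen to have three goods, convex preferences, finitely many situations, and unique optimal bundles in those situations.*

*Proof of part 1.* Let $\theta$ fit $f\in\mathcal F$. For any bundles $x_1,\dots,x_m$, put $y_k=\langle p,x_k\rangle/B$. Then $u_k(x_k)\le f_k(y_k)v_k(\theta)$. By the definition of $\rho_\alpha$,

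$$
\prod_k u_k(x_k)^{\alpha_k}\ge\prod_k v_k(\theta)^{\alpha_k}\quad\Longrightarrow\quad\Big\langle p,\sum_k x_k\Big\rangle\ge\rho_\alpha B. \tag{6}
$$

Thus $\langle p,Y\rangle<\rho_\alpha B$ implies $U_\alpha(Y)<\prod_k v_k(\theta)^{\alpha_k}\le U_\alpha(X)$. ∎

The remaining claims are proved in Appendix A.4. If no weights work, a separation argument produces a cycle of utility changes, each of which costs less than the fraction $r$ of income. We then realize this cycle as a cycle of market demands over three goods.

The theorem says that the positive and the normative approaches to the representative consumer have the same worst case. No construction, even one tailored to the particular economy, guarantees more than a Nash planner whose weights depend on $\mathcal F$ alone.

**Example 2.** The classical exact results are cases with $\max_\alpha\rho_\alpha=1$. Gorman's form gives profiles $f_k(y)=\exp\big(\lambda(y-\beta_k)\big)$, where $\lambda>0$ is common to all consumers and may vary across situations. Equal weights then work for all income distributions. With fixed shares, Muellbauer's logarithmic form gives $f_k(y)=(y/\beta_k)^\lambda$, and $\alpha=\beta$ works. Eisenberg's theorem is the case $\lambda=1$.

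### 4.1 The entropy formula

Fix $0<\underline a_k\le\overline a_k$. We say that consumer $k$ has *elasticity in* $[\underline a_k,\overline a_k]$ if, at every price vector of the economy,

$$
\lambda^{\underline a_k}\,v_k(p,b)\ \le\ v_k(p,\lambda b)\ \le\ \lambda^{\overline a_k}\,v_k(p,b)\qquad\text{for all }b>0,\ \lambda\ge1 .
$$

Any utility representation of her preference may be used. Homothetic consumers have $\underline a_k=\overline a_k=1$.

Let $\mathcal B$ be a non-empty set of positive share vectors. For $\varepsilon\in\prod_k[\underline a_k,\overline a_k]$, write $\alpha\circ\varepsilon$ for the probability vector with coordinates $\alpha_k\varepsilon_k/\langle\alpha,\varepsilon\rangle$.

**Theorem 4.** *Among economies with income shares in $\mathcal B$ and elasticities in $[\underline a_k,\overline a_k]$, the worst-case index is $\exp(-R)$, where*

$$
R=\min_{\alpha\in\Delta_{m-1}}\ \sup_{\beta\in\mathcal B,\ \varepsilon}\ \mathrm{KL}\big(\alpha\circ\varepsilon\ \big\|\ \beta\big).
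$$

*If all $\underline a_k=\overline a_k=1$, this is also the worst-case index among homothetic economies.*

*Proof.* Let $\mathcal F$ consist of the profiles

$$
f_k(y)=\max\big\{(y/\beta_k)^{\underline a_k},\ (y/\beta_k)^{\overline a_k}\big\},\qquad\beta\in\mathcal B .
$$

The economies in question are of class $\mathcal F$. We have $\prod_k f_k(y_k)^{\alpha_k}\ge1$ if and only if $\prod_k(y_k/\beta_k)^{\gamma_k}\ge1$ for some $\gamma=\alpha\circ\varepsilon$. For such $y$, the weighted inequality of means gives

$$
\sum_k y_k\ \ge\ \prod_k\Big(\frac{y_k}{\gamma_k}\Big)^{\gamma_k}\ \ge\ \prod_k\Big(\frac{\beta_k}{\gamma_k}\Big)^{\gamma_k}=e^{-\mathrm{KL}(\gamma\|\beta)},
$$

with equality for $y=e^{-\mathrm{KL}(\gamma\|\beta)}\gamma$. Hence $\max_\alpha\rho_\alpha=e^{-R}$.

It remains to check that the economies built in Appendix A.4 satisfy the elasticity bounds. Each utility there is a minimum of positive multiples of functions $f_k(\ell(x))$, with $\ell$ concave and homogeneous of degree one. Therefore $\lambda^{\underline a_k}u_k(x)\le u_k(\lambda x)\le\lambda^{\overline a_k}u_k(x)$ for $\lambda\ge1$, and the same bounds pass to $v_k$. When both exponents equal one, $u_k$ is concave and homogeneous. ∎

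We now evaluate $R$ for each source of failure, beginning with changes in the income distribution.

**Corollary 2.** *For homothetic consumers and $\mathcal B=\{\beta^1,\dots,\beta^J\}$, or its convex hull, the worst-case index is*

$$
\min_{\pi\in\Delta_{J-1}}\ \sum_k\ \prod_j\big(\beta^j_k\big)^{\pi_j}.
$$

*Proof.* Relative entropy is convex in its second argument, so taking the convex hull does not change $R$. The function $\sum_j\pi_j\mathrm{KL}(\alpha\|\beta^j)$ is convex in $\alpha$ and linear in $\pi$. Its minimum over $\alpha$ is $-\ln\sum_k\prod_j(\beta_k^j)^{\pi_j}$. Apply the minimax theorem. ∎

For $J=2$, the radius $R$ is the information number of Chernoff (1952). Suppose, for instance, that there are two income classes and the share of one moves between $35\%$ and $50\%$. A single aggregate consumer then represents the market with efficiency about $0.988$, at all prices and for all homothetic tastes.

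The cost of non-homotheticity is expressed by *Specht's ratio*

$$
S(\kappa)=\frac{(\kappa-1)\,\kappa^{1/(\kappa-1)}}{e\ln\kappa},\qquad S(1)=1 .
$$

Specht (1960) showed that $S(\kappa)$ is the largest possible ratio of a weighted arithmetic mean to the corresponding geometric mean, for positive numbers within a factor $\kappa$ of each other. The lemma of Hoeffding (1963) gives $\ln S(\kappa)\le(\ln\kappa)^2/8$.

**Corollary 3.** *Let $\kappa_k=\overline a_k/\underline a_k$.*

1. *If each income share varies by a factor of at most $K$ and all $\kappa_k\le\kappa$, then $I\ge1/S(K\kappa)$.*
2. *If the shares $\beta$ are fixed, then $I\ge\sum_k\beta_k/S(\kappa_k)$. If each consumer $k$ is replaced by $N$ consumers with shares $\beta_k/N$ and the same elasticity bounds, the worst-case index converges to this value as $N\to\infty$.*

The proof is in Appendix A.5. Even if every consumer's elasticity ranges over a factor of two, fixed shares guarantee an index of at least $1/S(2)\approx0.942$.

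### 4.2 Bounds in terms of Engel curves

Elasticities of utility are not observed, but Engel curves bound them. For a smooth consumer, let $s_i=p_ix_i/b$ be the average budget shares and $\mu_i=p_i\,\partial x_i/\partial b$ the marginal ones. The distance $\frac12\sum_i|\mu_i-s_i|$ is zero under homotheticity and at most one under normality.

**Proposition 1.** *Suppose that $\max_i p_i/\min_i p_i\le L$ in every situation and that each income share varies by a factor of at most $K$. Total income is unrestricted.*

1. *If all demands are normal, then $I\ge1/S(KL^2)$.*
2. *Suppose that each consumer's function $c(p,w)$ is twice continuously differentiable with $\partial c/\partial w>0$ for $w>0$. Suppose also that $\frac12\sum_i|\mu_i-s_i|\le\delta$ at all incomes and all prices in $[1,L]^n$. Then*
$$
I\ \ge\ \frac1{S(KL^{2\delta})}\ \ge\ \exp\Big(-\frac{(\ln K+2\delta\ln L)^2}{8}\Big).
$$

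The proof is in Appendix A.6. For example, with $\delta=0.2$, $L=2$, and fixed shares, the loss is below $1\%$ however much the economy grows.

Unlike Theorems 1–4, this proposition is not claimed to be exact. For $K=1$, part 1 bounds the loss by $(\ln L)^2/2$, and Theorem 2 shows that the coefficient $1/2$ cannot be improved.

### 4.3 Application: cost-benefit analysis

The sum of compensating variations for a move from $\theta'$ to $\theta$ is $B-C(\theta,\theta')$. Accepting every move for which this sum is positive can lead to cycles (Gorman, 1955; Boadway, 1974). The *test with margin $\eta$* accepts a move only if the sum exceeds $\eta B$.

**Corollary 4.** *Consider any of the classes of economies in Theorems 1–4, and let $\rho$ be its worst-case index. The test with margin $\eta\ge0$ accepts no cycle of moves in any economy of the class if and only if $\eta\ge1-\rho$.*

*Proof.* Read backwards, a cycle of accepted moves is a cycle with $C(\theta^t,\theta^{t+1})<(1-\eta)B^t$ for all $t$. If $\eta<1-\rho$, such a cycle exists in some economy of the class, by (1).

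Let $\eta\ge1-\rho$. For Theorems 1 and 2, the summed bounds on $C$ exclude such a cycle; without normality, the bound is in Appendix A.2. For Theorems 3 and 4, take optimal weights $\alpha$. Some step of the cycle does not decrease $\prod_k v_k^{\alpha_k}$. Applying (6) to cost-minimizing bundles gives $C(\theta^t,\theta^{t+1})\ge\rho B^t$ at that step, a contradiction. ∎

For instance, consider terms-of-trade changes that keep each price within a range of $25\%$. With normal goods, a margin of $4\%$ of national income is necessary and sufficient for consistency. Without normality, the margin must be $20\%$.

## References

Afriat, S. (1973). On a system of inequalities in demand analysis: an extension of the classical method. *International Economic Review* 14.

Allen, R. and J. Rehbeck (2019). Assessing misspecification and aggregation for structured preferences. Working paper.

Atkinson, A. (1970). On the measurement of inequality. *Journal of Economic Theory* 2.

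Baqaee, D., A. Burstein, and Y. Koike-Mori (2024). Measuring welfare by matching households across time. *Quarterly Journal of Economics* 139.

Boadway, R. (1974). The welfare foundations of cost-benefit analysis. *Economic Journal* 84.

Chambers, C. and F. Echenique (2021). Empirical welfare economics. arXiv:2108.03277.

Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Annals of Mathematical Statistics* 23.

Chiappori, P.-A. and I. Ekeland (1999). Aggregation and market demand: an exterior differential calculus viewpoint. *Econometrica* 67.

Chipman, J. and J. Moore (1979). On social welfare functions and the aggregation of preferences. *Journal of Economic Theory* 21.

Debreu, G. (1974). Excess demand functions. *Journal of Mathematical Economics* 1.

Echenique, F., S. Lee, and M. Shum (2011). The money pump as a measure of revealed preference violations. *Journal of Political Economy* 119.

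Eisenberg, E. (1961). Aggregation of utility functions. *Management Science* 7.

Garg, J., Y. Tao, and L. Végh (2025). Approximating competitive equilibrium by Nash welfare. *SODA 2025*; arXiv:2402.09994.

Gorman, W. (1953). Community preference fields. *Econometrica* 21.

Gorman, W. (1955). The intransitivity of certain criteria used in welfare economics. *Oxford Economic Papers* 7.

Hildenbrand, W. (1983). On the "law of demand". *Econometrica* 51.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58.

Jackson, M. and L. Yariv (2019). The non-existence of representative agents. Working paper.

Jaravel, X. and D. Lashkari (2024). Measuring growth in consumer welfare with income-dependent preferences. *Quarterly Journal of Economics* 139.

Jerison, D. and M. Jerison (1992). Approximately rational consumer demand and Ville cycles. *Journal of Economic Theory* 56.

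Jerison, M. (1984). Aggregation and pairwise aggregation of demand when the distribution of income is fixed. *Journal of Economic Theory* 33.

Jerison, M. (2006). Nonrepresentative representative consumers. Discussion paper, University at Albany.

Maes, S. and R. Malhotra (2024). Beyond the mean: testing consumer rationality through higher moments of demand. arXiv:2407.01538.

Mantel, R. (1974). On the characterization of aggregate excess demand. *Journal of Economic Theory* 7.

Mantel, R. (1976). Homothetic preferences and community excess demand functions. *Journal of Economic Theory* 12.

Matzkin, R. and M. Richter (1991). Testing strictly concave rationality. *Journal of Economic Theory* 53.

Mitjushin, L. and V. Polterovich (1978). Criteria for monotonicity of demand functions. *Ekonomika i Matematicheskie Metody* 14.

Muellbauer, J. (1976). Community preferences and the representative consumer. *Econometrica* 44.

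Quah, J. (2004). The aggregate weak axiom in a financial economy through dominant substitution effects. Working paper, Nuffield College.

Rockafellar, R. T. (1966). Characterization of the subdifferentials of convex functions. *Pacific Journal of Mathematics* 17.

Samuelson, P. (1956). Social indifference curves. *Quarterly Journal of Economics* 70.

Sandomirskiy, F. and P. Ushchev (2024). The geometry of consumer preference aggregation. arXiv:2405.06108.

Schnyder, W. (1989). Planar graphs and poset dimension. *Order* 5.

Shafer, W. and H. Sonnenschein (1982). Market demand and excess demand functions. *Handbook of Mathematical Economics*, vol. 2.

Sonnenschein, H. (1973). Do Walras' identity and continuity characterize the class of community excess demand functions? *Journal of Economic Theory* 6.

Specht, W. (1960). Zur Theorie der elementaren Mittel. *Mathematische Zeitschrift* 74.

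Varian, H. (1990). Goodness-of-fit in optimizing models. *Journal of Econometrics* 46.

## A Proofs

### A.1 Proof of Lemma 1

Let $x(p,b)$ be a selection of optimal bundles that is non-decreasing in $b$. The bundle $h(p,w)=x\big(p,c(p,w)\big)$ is non-decreasing in $w$. It minimizes the cost of reaching surface $w$, so it is a supergradient of the concave function $c(\cdot,w)$.

For $p\le p'$, put $p_\tau=p+\tau(p'-p)$. Then

$$
c(p',w)-c(p,w)=\int_0^1\langle p'-p,\ h(p_\tau,w)\rangle\,d\tau ,
$$

and the right-hand side is non-decreasing in $w$. Apply this to the pairs $\mathbf 1\le p$ and $p\le L\mathbf 1$, noting that $c(\mathbf 1,w)=w$ and $c(L\mathbf 1,w)=Lw$. ∎

### A.2 Proof of Theorem 1, part 3

Any non-negative bundle $X'$ with $\langle p',X'\rangle=B'$ satisfies $\langle p,X'\rangle\ge\langle\mathbf 1,X'\rangle\ge B'/L$. Summing around a cycle gives $I\ge1/L=1-q$. Similarly, $C(\theta,\theta')\ge B'/L$, because $p\ge p'/L$.

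For the converse, take $T\ge3$ goods and $T$ consumers, both indexed modulo $T$, and fix $0<\tau<L-1$. At $p^t$, good $t$ costs $1$, good $t-1$ costs $L-\tau$, and every other good costs $L$. The sum of prices does not depend on $t$. We can therefore give all consumers the same multiple of $\mathbf 1$, so that each has income $1$ at every $p^t$.

Let consumer $k$ choose

$$
x_k^k=\mathbf e_k,\qquad x_k^t=\frac{\mathbf e_{t-1}}{L-\tau}\quad\text{for }t\ne k .
$$

Each $x_k^t$ costs $1$ at $p^t$. For $s\ne t$, it costs more than $1$ at $p^s$ unless $s=t-1$ and $t\ne k$. The revealed preference relation of consumer $k$ is thus a path, and her choices satisfy the strong axiom. By Matzkin and Richter (1991), finite data satisfying the strong axiom are generated by a continuous, strictly increasing, strictly concave utility function.

For every $t$,

$$
\frac{\langle p^{t-1},X^t\rangle}{B^{t-1}}=\frac1T\Big(\frac{T-1}{L-\tau}+L\Big).
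$$

This tends to $1/L$ as $T\to\infty$ and $\tau\to0$. ∎

### A.3 Proof of Theorem 2

Incomes are constant in the economy of Appendix A.2, which settles the case without normality. From now on, demands are normal.

**The lower bound.** Fix a consumer and a cycle. Dividing $c$ and $w$ by her budget, we may assume that the budget is $1$. Let $w^t$ be the surface she reaches at $p^t$, and put $d^t=1-w^t$. By Lemma 1, $d^t\in[0,q]$.

Call step $t$ a *descent* if $d^{t+1}>d^t$. The bounds used to prove (3) give

$$
c(p^t,w^{t+1})\ \ge\ 1+w^{t+1}-w^t-\lambda_t ,
$$

where $\lambda_t=\min\{(L-1)(d^{t+1}-d^t),\ d^t\}$ for a descent, and $\lambda_t=0$ otherwise.

Let $Q_j=q+\dots+q^j$, with $Q_0=0$. We claim that $j$ consecutive descents ending at the value $d$ have $\sum\lambda_t\le Q_jd$. This is trivial for $j=0$. If the last of $j\ge1$ descents starts at $d'$, induction bounds the sum by

$$
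Q_{j-1}d'+\min\{(L-1)(d-d'),\ d'\}.
$$

This expression increases in $d'$ up to $d'=qd$. Afterwards it does not increase, since $Q_{j-1}\le q/(1-q)=L-1$. Its maximum is $(Q_{j-1}+1)qd=Q_jd$, proving the claim.

A cycle cannot consist of descents alone. Join each maximal run of $j\ge1$ descents with the step that follows it. The resulting blocks are disjoint. A block has $j+1$ steps and

$$
\sum\lambda_t\ \le\ qQ_j\ \le\ (j+1)\,\varphi(q).
$$

Hence $\sum_t c(p^t,w^{t+1})\ge T\big(1-\varphi(q)\big)$. Restoring the budget and summing over consumers gives (2) with $\rho=1-\varphi(q)$.

**The representation.** We use the construction of Rockafellar (1966). Let $H(\theta)$ be the infimum of

$$
\sum_{t<T}\big(C(\theta^t,\theta^{t+1})-\rho B\big)
$$

over all finite sequences $\theta^1,\dots,\theta^T$ ending at $\theta$. The one-term sequence gives $H\le0$. Closing a sequence into a cycle adds a term of at most $LB$, so $H\ge-LB$ by (2). Appending $\theta'$ to a sequence ending at $\theta$ gives (4). Formula (5) then provides the concave representation.

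**Sharpness.** Fix $T\ge2$. Take $T$ goods and $T$ consumers with unit budgets, indexed modulo $T$, and let $p^t=\mathbf 1+(L-1)\mathbf e_t$. Put $w_i=1-q^{T-i}$ for $i=0,\dots,T-1$, so that $w_0>\dots>w_{T-1}=1/L$.

Consumer $k$ is a priority consumer. She buys good $k+T-1$ until her total quantity is $w_{T-1}$, then good $k+T-2$ until it is $w_{T-2}$, and so on. She buys good $k$ last and without limit.

At time $t=k+i$, she buys the total quantity $w_i$. Indeed, $Lw_{T-1}=1$, and $w_{i+1}+L(w_i-w_{i+1})=1$ for $i<T-1$. At the prices $p^t$, her next bundle costs $w_{i+1}$ if $i<T-1$, and $1+w_0-w_{T-1}$ if $i=T-1$.

At each time, the $T$ consumers occupy all $T$ values of $i$. Therefore

$$
\langle p^t,X^{t+1}\rangle=1+\sum_{i=0}^{T-2}w_i=T-(q^2+\dots+q^T)\qquad\text{for every }t.
$$

Since $B=T$, choosing the best $T$ completes the proof. ∎

### A.4 Completion of the proof of Theorem 3

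**Step 1: separation.** For $r>0$, let $K_r$ be the set of $z\in\mathbb R^m$ for which there are $f\in\mathcal F$ and $y\in\mathbb R^m_{++}$ with

$$
\sum_k y_k<r\qquad\text{and}\qquad z_k\le\ln f_k(y_k)\ \text{ for all }k. \tag{7}
$$

This set is non-empty and closed under decreasing coordinates. It is open, since $y$ can be increased slightly.

Suppose that $0$ is not in the convex hull of $K_r$. Then some $\alpha\neq0$ has $\langle\alpha,z\rangle<0$ on $K_r$. Because coordinates can be decreased freely, $\alpha\ge0$, and we normalize $\alpha\in\Delta_{m-1}$. We claim that $\rho_\alpha\ge r$. Otherwise there are $f$ and $y$ with $\sum_k y_k<r$ and $\prod_k f_k(y_k)^{\alpha_k}\ge1$. After a small increase of $y$, the vector $(\ln f_k(y_k))_k$ lies in $K_r$ and has a non-negative product with $\alpha$, a contradiction.

Suppose instead that $0$ is a convex combination of finitely many points of $K_r$. Their witnesses in (7) have $\sum_k y_k\le r'$ for some $r'<r$. For each $\alpha$, one of these points has $\langle\alpha,z\rangle\ge0$. Hence $\sup_\alpha\rho_\alpha\le r'<r$.

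Let $\rho=\sup_\alpha\rho_\alpha$. If $\rho>0$, the first case must hold for $r=\rho$, so the supremum is attained. If $\rho=0$, attainment is trivial. For $r>\rho$, the second case must hold.

Fix $r>\rho$. Since $K_r$ is open, we can make the weights of the convex combination rational and restore the zero mean by a small common shift of the points. Repeating points, we obtain $z^1,\dots,z^T\in K_r$ with $T\ge3$ and $\sum_t z^t=0$. Let $f^t$ and $y^t$ witness (7) for $z^t$, and let $\beta^t$ be the shares of $f^t$.

Define utility levels by $V_k^1=1$ and $V_k^{t+1}=V_k^t\exp(z_k^t)$. They are consistent modulo $T$, and

$$
V_k^{t+1}\ \le\ V_k^t\,f_k^t(y_k^t). \tag{8}
$$

**Step 2: prices and bundles.** The following configuration is suggested by the fact that the vertex–edge incidence order of a cycle has dimension three (Schnyder, 1989). For large $\Lambda$, put

$$
p^t=(\Lambda^t,\ \Lambda^{-t},\ 1)\ \text{ for }1<t<T,\qquad p^t=(\Lambda^t,\ \Lambda^{-t},\ \Lambda^{-2})\ \text{ for }t\in\{1,T\}.
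$$

Define bundles by

$$
x_k^t=\big(g_k^t\Lambda^{-t},\ \ y_k^{t-1}\Lambda^{t-1},\ \ 0\big)\ \text{ for }2\le t\le T,\qquad x_k^1=\big(y_k^T\Lambda^{-T},\ \ g_k^1\Lambda,\ \ \Lambda\big),
$$

where $g_k^t=\beta_k^t-y_k^{t-1}/\Lambda$ for $t\ge2$, and $g_k^1=\beta_k^1-y_k^T\Lambda^{1-T}-\Lambda^{-1}$. These numbers are positive for large $\Lambda$. Direct multiplication shows that:

- (a) $\langle p^t,x_k^t\rangle=\beta_k^t$;
- (b) $\langle p^{t-1},x_k^t\rangle>y_k^{t-1}$, and it tends to $y_k^{t-1}$ as $\Lambda\to\infty$;
- (c) $\langle p^s,x_k^t\rangle\to\infty$ for $s\notin\{t-1,t\}$.

In (c), for $t\ge2$, the first good gives divergence when $s>t$, and the second when $s<t-1$. For $t=1$, the third good does.

The profiles are strictly increasing and unbounded. By (b), (c), and (8), we can therefore fix $\Lambda$ so that

$$
\sum_k\langle p^t,x_k^{t+1}\rangle<r\quad\text{for all }t,\qquad V_k^s\,f_k^s\big(\langle p^s,x_k^t\rangle\big)>V_k^t\quad\text{for all }k\text{ and }s\ne t. \tag{9}
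$$

**Step 3: preferences.** For small $\tau>0$, define

$$
\ell_k^t(x)=(1-\tau)\langle p^t,x\rangle+\tau\beta_k^t\min_{i:\ x_{k,i}^t>0}\frac{x_i}{x_{k,i}^t}.
$$

This function is concave, increasing, and homogeneous of degree one. By (a), $\ell_k^t(x)\le\langle p^t,x\rangle$, with equality exactly on the ray through $x_k^t$. Let

$$
u_k(x)=\min_s\ V_k^s\,f_k^s\big(\ell_k^s(x)\big).
$$

This utility is continuous, quasi-concave, and strictly increasing. For small $\tau$, the strict inequalities in (9) give $u_k(x_k^t)=V_k^t$. For every $x$,

$$
u_k(x)\ \le\ V_k^t\,f_k^t\big(\ell_k^t(x)\big)\ \le\ V_k^t\,f_k^t\big(\langle p^t,x\rangle\big).
$$

Consequently, $x_k^t$ is the unique optimal bundle at prices $p^t$ and budget $\beta_k^t$, and the situation $(p^t,\beta^t)$ fits $f^t$. The economy is of class $\mathcal F$, and total income is always $1$. By the first inequality in (9), its index is below $r$. ∎

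### A.5 Proof of Corollary 3

For part 1, let $\underline\beta_k$ be the infimum of consumer $k$'s share, and take $\alpha_k$ proportional to $\underline\beta_k/\underline a_k$. For $\gamma=\alpha\circ\varepsilon$, the ratios $\beta_k/\gamma_k$ are proportional to

$$
\frac{\beta_k}{\underline\beta_k}\cdot\frac{\underline a_k}{\varepsilon_k}\ \in\ [1/\kappa,\ K].
$$

With weights $\gamma$, these ratios have arithmetic mean $1$ and geometric mean $e^{-\mathrm{KL}(\gamma\|\beta)}$. Specht's inequality and Theorem 4 give the claim.

For part 2, raise utilities to powers so that $\underline a_k=1$ and $\overline a_k=\kappa_k$. For the profile in the proof of Theorem 4, the equation $z_k=\ln f_k(y_k)$ reads $y_k=\beta_kG_k(z_k)$, where

$$
G_k(z)=\min\{e^z,\ e^{z/\kappa_k}\}.
$$

Put $\sigma_k=e\,\kappa_k^{-\kappa_k/(\kappa_k-1)}$, with $\sigma_k=1$ if $\kappa_k=1$. The line $1/S(\kappa_k)+\sigma_kz$ is tangent to $e^z$ at $z_k^-=\ln\sigma_k\le0$. It is also tangent to $e^{z/\kappa_k}$ at $z_k^+=\kappa_k\ln(\sigma_k\kappa_k)\ge0$. The line thus lies below $G_k$ and touches it at both points.

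Take $\alpha_k$ proportional to $\beta_k\sigma_k$. Whenever $\langle\alpha,z\rangle\ge0$,

$$
\sum_k y_k\ \ge\ \sum_k\frac{\beta_k}{S(\kappa_k)}+\sum_k\beta_k\sigma_kz_k\ \ge\ \sum_k\frac{\beta_k}{S(\kappa_k)} .
$$

This proves the lower bound, which is unchanged when consumers are split.

For the converse, choose for each $k$ a list of $N$ numbers equal to $z_k^-$ or $z_k^+$, with mean tending to zero as $N\to\infty$. Subtract the mean from every entry. The average of $G_k$ over the list tends to $1/S(\kappa_k)$.

Assign the list to the $N$ consumers who replace $k$, and shift all lists cyclically. This gives $N$ vectors $z$ that sum to zero. They have the same total cost, which tends to $\sum_k\beta_k/S(\kappa_k)$. For every $\alpha$, one of these vectors satisfies $\langle\alpha,z\rangle\ge0$, so $\rho_\alpha$ is at most that cost. ∎

### A.6 Proof of Proposition 1

Rescale prices and budgets in each situation so that $p\in[1,L]^n$. This changes neither demand, nor income shares, nor the index. Use the label $w$ as each consumer's utility, so that $v(p,\cdot)$ is the inverse of $c(p,\cdot)$.

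Under normality, Lemma 1 shows that $c(p,\cdot)$ is bi-Lipschitz. Both its slope, where defined, and the ratio $c(p,w)/w$ lie in $[1,L]$. Its elasticity, and hence that of its inverse, lies in $[1/L,L]$. Part 1 follows from Corollary 3 with $\kappa=L^2$.

For part 2, let $\chi(p,w)=\partial\ln c/\partial\ln w$, so that $\chi(\mathbf 1,w)=1$. Shephard's lemma and the symmetry of second derivatives give

$$
\frac{\partial\ln\chi}{\partial\ln p_i}=\frac1\chi\,\frac{\partial s_i}{\partial\ln w}=\frac{\partial s_i}{\partial\ln b}=\mu_i-s_i .
$$

The same identity underlies the non-homotheticity corrections of Jaravel and Lashkari (2024) and Baqaee, Burstein, and Koike-Mori (2024).

Integrate it along the path $(p_1^\tau,\dots,p_n^\tau)$, $\tau\in[0,1]$, with $w$ fixed. The numbers $\mu_i-s_i$ sum to zero, their positive parts sum to at most $\delta$, and $0\le\ln p_i\le\ln L$. Hence $|\ln\chi|\le\delta\ln L$, and the elasticity of $v(p,\cdot)$ lies in $[L^{-\delta},L^\delta]$. Corollary 3 with $\kappa=L^{2\delta}$ completes the proof. ∎
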